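# The exact channel threshold for mean-square stabilization of linear and nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaidya and Elia proved a necessary condition for mean-square incremental stabilization of a nonlinear plant over a fading channel, in terms of the Lyapunov exponents of an equilibrium and of a physical measure. We replace it by a stronger condition that needs none of their hypotheses on controllability, invertibility, physical measures or signs of exponents. The new condition is exact for tracking: it is necessary for every causal controller, and it is sufficient for local tracking on any compact invariant set, with any number of inputs. For asymptotically linear plants we obtain an exact global criterion. For linear plants we obtain a closed formula for the critical value of the modified algebraic Riccati equation, for an input matrix of any rank.

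## 1. Setting and earlier results

Consider
$$x_{n+1}=f(x_n)+\xi_nBu_n .\tag{1}$$
Here $f:\mathbb R^N\to\mathbb R^N$ is $C^1$ with $\|Df\|\le L$, and $B\in\mathbb R^{N\times d}$ has rank $d\ge1$. The channel gains $\xi_n$ are i.i.d. real random variables with mean $\mu\ne0$ and variance $0<\sigma^2<\infty$. Put
$$\rho=\frac{\mu^2}{\mu^2+\sigma^2},\qquad \bar\rho=1-\rho,\qquad C=-\tfrac12\log\bar\rho .$$
The number $C>0$ is Elia's mean-square capacity [2]. For an erasure channel, $\bar\rho$ is the loss probability.

Fix a filtration $(\mathcal G_n)$ such that $\xi_n$ is $\mathcal G_{n+1}$-measurable and independent of $\mathcal G_n$. A control is *admissible* if each $u_n$ is $\mathcal G_n$-measurable. This allows memory, randomization, discontinuous laws and knowledge of all past gains.

### Notions of stabilization

Throughout, $Z\subset\mathbb R^N$ is a nonempty closed set with $f(Z)\subset Z$. For $z\in Z$ write $z_n=f^n(z)$ and $e_n=x_n-z_n$.

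* $Z$ is **globally trackable** if there are $M<\infty$ and $\beta\in(0,1)$ such that, for every $z\in Z$ and every $x_0$, some admissible control gives $E|e_n|^2\le M\beta^n|e_0|^2$ for all $n$.
* $Z$ is **locally trackable** if there are such $M,\beta$ and a $\delta>0$ such that, for every $z\in Z$ and $|e_0|\le\delta$, some admissible control gives
$$E\big[|e_n|^2\mathbf 1_{\{\tau\ge n\}}\big]\le M\beta^n|e_0|^2\quad\text{for all }n,\qquad \tau=\inf\{n:|e_n|>\delta\}.$$
* The plant is **incrementally stabilizable** if there are such $M,\beta$ and a $C^1$ map $\mathsf k$, with bounded derivative and $\mathsf k(0)=0$, with the following property. For every deterministic sequence $(w_n)$, two solutions under the law $u_n=\mathsf k(x_n)+w_n$, driven by the same gains, satisfy $E|x_n-x_n'|^2\le M\beta^n|x_0-x_0'|^2$ for almost all initial pairs.

The last notion is that of Vaidya and Elia [1], with uniform constants as in their proofs. They also require the estimate under common additive noise, which only strengthens the hypothesis of a necessary condition.

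By Fatou's lemma, the incremental estimate extends to all initial pairs. As observed in [1], the choice $w_n=-\mathsf k(z_n)$ makes $(z_n)$ a closed-loop solution. Hence, for every $Z$,
$$\text{incrementally stabilizable}\ \Rightarrow\ Z\text{ globally trackable}\ \Rightarrow\ Z\text{ locally trackable}.\tag{2}$$

For an $f$-invariant probability measure $\nu$, let $\lambda_1(\nu)\ge\dots\ge\lambda_N(\nu)\ge-\infty$ be its integrated Lyapunov exponents. Thus $\lambda_1+\dots+\lambda_m=\lim_n\frac1n\int\log\|\wedge^mDf^n\|\,d\nu$. Set
$$\Lambda(\nu)=\max\Big\{\lambda_1^+,\ \frac1d\sum_i\lambda_i^+\Big\}=\max_{1\le m\le N}\frac{(\lambda_1+\dots+\lambda_m)^+}{\min(m,d)} .$$

### Best previous results

**Nonlinear plants.** The main theorem of [1] assumes uniform controllability, almost everywhere invertible Jacobians, a totally unstable equilibrium at $0$, and a unique physical measure with all exponents positive. It states that incremental stabilizability requires $C>\frac1d\sum_i\lambda_i(\nu)$ if $d<N$, and $C>\lambda_1(\nu)$ if $d=N$. This is asserted for two measures $\nu$: the point mass at $0$ and the physical measure. The sufficient condition in [1] does not match these bounds.

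**Linear time-varying plants.** Under uniform controllability and an exponential dichotomy, Diwadkar and Vaidya [3] prove that $C>\frac1d\sum_i\lambda_i^+$ is necessary. For $d=N$ they prove that $C>\lambda_1$ is necessary and sufficient. They note that their condition is not tight for $1<d<N$, and expect a better one involving some combination of the exponents.

**Linear time-invariant plants.** Let $(A,B)$ be stabilizable, with eigenvalues $\alpha_i$. The condition $C>\sum_i\log^+|\alpha_i|$ is sufficient, and is exact for $d=1$. The condition $C>\max_i\log^+|\alpha_i|$ is necessary, and is exact for $d=N$. For general $B$ the threshold is computed numerically from linear matrix inequalities [2,4,5]. I know of no earlier closed formula for general $B$. The results in [6] on jointly designed encoders and parallel subchannels, and in [7] on Kalman gains that depend on the loss sequence, concern different problems.

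## 2. Results

A *cocycle* consists of a Polish space $\Omega$, a continuous map $T:\Omega\to\Omega$, and bounded continuous matrix functions $A(\omega)\in\mathbb R^{N\times N}$ and $B(\omega)\in\mathbb R^{N\times d}$. We again write $L$ for a bound on $\|A\|$. The cocycle of $Z$ has $\Omega=Z$, $T=f$, $A=Df$ and constant $B$.

If the columns of $U$ are an orthonormal basis of a subspace $W$, put
$$J(A,W)=\det(U^\top AA^\top U)^{1/2}.$$
This is the factor by which $A^\top$ expands volume on $W$.

**Definition.** A *chain* of dimension $m\in\{1,\dots,N\}$ is a stationary random sequence $(\omega_n,W_n)_{n\ge0}$ of points of $\Omega$ and $m$-dimensional subspaces of $\mathbb R^N$ such that
$$\omega_{n+1}=T\omega_n,\qquad A(\omega_n)^\top W_{n+1}=W_n .$$
Its *expansion* and *mean input rank* are
$$h=E\log J(A(\omega_0),W_1)\in[-\infty,\infty),\qquad r=E\dim\big(B(\omega_0)^\top W_1\big)\in[0,m].$$
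The *critical capacity* of the cocycle is
$$C^*=\sup\{h/r:\ \text{chains with }h\ge0\},\tag{3}$$
where $h/0=\infty$ (also for $h=0$) and $\sup\emptyset=0$. For the cocycle of $Z$ we write $C^*(Z)$.

A chain describes a quotient of the linearized system. So $C^*$ is the largest volume expansion of a quotient per input direction acting on it. It does not depend on the channel.

**Theorem 1 (nonlinear plants).**

(a) If $Z$ is locally trackable, then $C>C^*(Z)$, and $C>\Lambda(\nu)$ for every invariant probability measure $\nu$ on $Z$. In particular, incremental stabilizability implies both conclusions for $Z=\mathbb R^N$.

(b) If $Z$ is compact and $C>C^*(Z)$, then $Z$ is locally trackable by a law $u_n=K(z_n)e_n$ with $K$ continuous. If $Z$ is also totally disconnected, a law $u_n=\mathsf k(x_n)-\mathsf k(z_n)$ of the form used in [1] suffices.

(c) If $Z$ is compact, then $C^*(Z)\ge\sup_\nu\Lambda(\nu)$. Equality holds if every chain with $h\ge0$ has $r=\min(m,d)$, and in particular if $d=N$. The inequality can be strict, even for a controllable single-input plant with all exponents positive.

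Applying (a) to the two measures considered in [1] recovers the main theorem of that paper. For $d=1$, the bound in (c) is $\sup_\nu\sum_i\lambda_i^+(\nu)$. This is the expression associated with restoration entropy, which governs observation over digital channels [8,9].

**Theorem 2 (linear plants).** Let $f(x)=Ax$, with $A$ arbitrary, and let $Q_0,R_0\succ0$. The following are equivalent.

1. The plant is incrementally stabilizable.
2. The set $\{0\}$ is locally trackable.
3. Some constant gain $u_n=Kx_n$ is mean-square exponentially stabilizing.
4. The modified algebraic Riccati equation
$$P=Q_0+A^\top PA-\rho A^\top PB(R_0+B^\top PB)^{-1}B^\top PA$$
has a solution $P\succeq0$.
5. Every nonzero $A^\top$-invariant subspace $W\subset\mathbb R^N$ satisfies
$$\bar\rho^{\,\dim B^\top W}\,\big|\det(A^\top|_W)\big|^2<1.\tag{4}$$

Thus, with the conventions of (3), the critical capacity is
$$C^*(A,B)=\max\Big\{\frac{\log|\det(A^\top|_W)|}{\dim B^\top W}:\ W\ne0,\ A^\top W=W,\ |\det(A^\top|_W)|\ge1\Big\}.$$
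If $A$ has distinct eigenvalues $\alpha_i$, then for almost every $B$,
$$C^*(A,B)=\max\Big\{\max_i\log^+|\alpha_i|,\ \frac1d\sum_i\log^+|\alpha_i|\Big\}.\tag{5}$$

The equivalence of statements 3 and 4 is classical. The new part is the criterion (4), above all its sufficiency.

**Theorem 3 (global tracking).** Suppose $f(x)=A_\infty x+o(|x|)$ as $|x|\to\infty$, and let $Z$ be compact. Then $Z$ is globally trackable if and only if
$$C>\max\{C^*(Z),\,C^*(A_\infty,B)\}$$
and the following condition, which does not involve the channel, holds.

> **(S)** For all $z\in Z$, $x_0\in\mathbb R^N$ and $\varepsilon>0$, some finite input sequence steers $x_{k+1}=f(x_k)+Bv_k$ to $|x_n-f^n(z)|<\varepsilon$.

Condition (S) holds, for example, when $f(x)=Ax+B\phi(x)$ with $(A,B)$ controllable.

All three theorems rest on a formula for the optimal decay rate. Given a cocycle, consider
$$y_{n+1}=A(T^n\omega)y_n+\xi_nB(T^n\omega)v_n.\tag{6}$$
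With the infimum taken over admissible controls, put
$$a_n=\sup_{\omega}\ \sup_{|y_0|=1}\ \inf_v E|y_n|^2,\qquad \Gamma=\lim_{n\to\infty}\frac1{2n}\log a_n .$$

**Theorem 4 (variational principle).** The limit $\Gamma\in[-\infty,\infty)$ exists, and every chain satisfies $h-Cr\le m\Gamma$. If $\Omega$ is compact, then
$$\Gamma=\sup_{\text{chains}}\frac{h-Cr}{m},$$
where an empty supremum is now $-\infty$. The supremum is attained when $\Gamma>-\infty$.

**Scope.** For nonlinear plants, our sufficiency results concern tracking. They do not assert incremental stability under a fixed law $\mathsf k(x)+w_n$ for all $w$. Example 5 shows that such laws face a topological obstruction that no capacity removes. For linear plants, Theorem 2 is exact for the notion of [1] itself.

## 3. Proof of the variational principle

For $P\succeq0$, define $\mathcal F_\omega(P)$ by
$$y^\top\mathcal F_\omega(P)y=\inf_{v\in\mathbb R^d}E\,(Ay+\xi Bv)^\top P(Ay+\xi Bv),\tag{7}$$
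where $A=A(\omega)$ and $B=B(\omega)$. Let $D_m(P)$ be the product of the $m$ largest eigenvalues of $P$. By the min–max principle, $D_m$ is monotone on positive semidefinite matrices.

The determinant computation below is the one used in [1,3] for positive definite $P$. We need it for singular $P$ as well.

**Lemma 5.**

(i) Formula (7) defines a positive semidefinite matrix, and the infimum is attained by a linear function of $y$. The map $\mathcal F_\omega$ is monotone, positively homogeneous and superadditive, and $\mathcal F_\omega(P)\preceq A^\top PA$.

(ii) The set $\{(\omega,P,Q):Q\preceq\mathcal F_\omega(P)\}$ is closed.

(iii) If $P$ has range $W$ of dimension $m\ge1$, then $\mathcal F_\omega(P)$ has range $A^\top W$, and
$$D_m(\mathcal F_\omega(P))=J(A,W)^2\,\bar\rho^{\,\dim B^\top W}D_m(P).\tag{8}$$

*Proof.* The case $P=0$ is trivial. Otherwise write $P=XX^\top$ with $X\in\mathbb R^{N\times m}$ of range $W$. Let $\Pi$ be the orthogonal projector of $\mathbb R^m$ onto the range of $X^\top B$. Its rank is $\dim B^\top W$.

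With $a=X^\top Ay$ and $b=X^\top Bv$, the expectation in (7) is
$$|a|^2+2\mu\,a^\top b+(\mu^2+\sigma^2)|b|^2 .$$
It is minimized at $b=-\mu(\mu^2+\sigma^2)^{-1}\Pi a$, where it equals $|a|^2-\rho|\Pi a|^2$. Hence the minimizer can be chosen linear in $y$, and
$$\mathcal F_\omega(P)=YY^\top,\qquad Y=A^\top X(I-\rho\Pi)^{1/2}.$$
Since $\rho<1$, the range of $Y$ is $A^\top W$. Moreover
$$D_m(YY^\top)=\det(Y^\top Y)=\bar\rho^{\,\operatorname{rank}\Pi}\det(X^\top AA^\top X)=\bar\rho^{\,\operatorname{rank}\Pi}J(A,W)^2\det(X^\top X).$$
This proves (iii).

For fixed $y$, the right side of (7) is an infimum of functions that are linear and monotone in $P$ and continuous in $(\omega,P)$. It is therefore monotone, homogeneous, superadditive and upper semicontinuous. This gives (ii) and, on also taking $v=0$, the rest of (i). ∎

Put $G_0=I$ and $G_{n+1}(\omega)=\mathcal F_\omega(G_n(T\omega))$. Conditioning successively on $\mathcal G_{n-1},\dots,\mathcal G_0$ shows that
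$$\inf_vE|y_n|^2=y_0^\top G_n(\omega)y_0,$$
and that time-varying linear gains attain the infimum. Thus $a_n=\sup_\omega\|G_n(\omega)\|\le L^{2n}$. Monotonicity and homogeneity give $a_{n+k}\le a_na_k$. By Fekete's lemma, $\Gamma$ exists and $a_n\ge e^{2n\Gamma}$ for $n\ge1$.

### Every chain bounds $\Gamma$ from below

Let $\omega_k=T^k\omega$, and let $W_0,\dots,W_n$ be $m$-dimensional subspaces with $W_k=A(\omega_k)^\top W_{k+1}$. The orthogonal projector onto $W_n$ is $\preceq I$ and has $D_m=1$. Apply $\mathcal F_{\omega_0}\circ\dots\circ\mathcal F_{\omega_{n-1}}$ to it. Monotonicity and (8) give
$$\sum_{k<n}\Big[\log J(A(\omega_k),W_{k+1})-C\dim B(\omega_k)^\top W_{k+1}\Big]\le\frac m2\log\|G_n(\omega)\|.\tag{9}$$
For a chain, bound the right side by $\frac m2\log a_n$, take expectations and divide by $n$. Letting $n\to\infty$ gives $h-Cr\le m\Gamma$. This also proves the theorem when $\Gamma=-\infty$.

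### Some chain attains $\Gamma$

Now let $\Omega$ be compact and $\Gamma>-\infty$. We take a stationary limit of normalized value matrices and show that their ranges form an optimal chain. The use of empirical measures follows the Krylov–Bogolyubov method, as in [10].

**Step 1: finite sequences.** For each $n$, choose $\omega$ with $\|G_n(\omega)\|\ge\frac12e^{2n\Gamma}$. For $0\le k\le n$ put $\omega_k=T^k\omega$ and $H_k=G_{n-k}(\omega_k)$. Then $H_k=\mathcal F_{\omega_k}(H_{k+1})$ for $k<n$. Since $H_0\ne0$, no $H_k$ vanishes. Put
$$P_k=H_k/\|H_k\|,\qquad c_k=\|H_k\|/\|H_{k+1}\|\in(0,L^2].$$
Then
$$c_kP_k=\mathcal F_{\omega_k}(P_{k+1})\quad(k<n),\qquad \sum_{k<n}\log c_k\ge2n\Gamma-\log2 .$$

**Step 2: a stationary limit.** The space
$$\mathcal Y=\Omega\times\{P\succeq0:\|P\|=1\}\times[0,L^2]$$
is compact. Complete the data $(\omega_k,P_k,c_k)$ arbitrarily to a point of $\mathcal Y^{\mathbb N}$. Let $\mathbb Q_n$ be the average of the point masses at its shifts by $0,\dots,n-1$. Each $\mathbb Q_n$ is carried by
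$$\mathcal E=\{\omega_1=T\omega_0,\ \ c_0P_0\preceq\mathcal F_{\omega_0}(P_1)\},$$
which is closed by Lemma 5(ii).

A weak limit point $\mathbb Q$ of $(\mathbb Q_n)$ is shift invariant and carried by $\mathcal E$. The function $\log c_0$ is upper semicontinuous and bounded above, so
$$\int\log c_0\,d\mathbb Q\ge2\Gamma .\tag{10}$$
Almost every ergodic component of $\mathbb Q$ is carried by $\mathcal E$, and a set of components of positive measure satisfies (10). We may therefore assume that $\mathbb Q$ is ergodic. From now on $(\omega_k,P_k,c_k)$ has law $\mathbb Q$. By (10), every $c_k$ is almost surely positive.

**Step 3: the ranges form a chain.** Let $W_k$ be the range of $P_k$. From $c_kP_k\preceq\mathcal F_{\omega_k}(P_{k+1})$ and Lemma 5(iii),
$$W_k\subset A(\omega_k)^\top W_{k+1}.$$
So $\dim W_k\le\dim W_{k+1}$. These two random variables have the same law, and are therefore almost surely equal. By ergodicity they equal a constant $m\ge1$. The inclusion is then an equality, and $(\omega_k,W_k)$ is a chain.

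**Step 4: the chain is optimal.** By (8),
$$c_k^mD_m(P_k)\le J(A(\omega_k),W_{k+1})^2\,\bar\rho^{\,\dim B(\omega_k)^\top W_{k+1}}D_m(P_{k+1}).$$
We have $0<D_m(P_k)\le1$. Taking logarithms and summing gives
$$m\sum_{k<n}\log c_k+\log D_m(P_0)\le2\sum_{k<n}\Big[\log J(A(\omega_k),W_{k+1})-C\dim B(\omega_k)^\top W_{k+1}\Big].$$
Divide by $n$ and apply Birkhoff's theorem, noting that all summands are bounded above. With (10) we obtain $m\Gamma\le h-Cr$. This proves Theorem 4. ∎

**Corollary 6.** If $\Gamma<0$, then $C>C^*$. If $\Omega$ is compact, the converse holds.

*Proof.* Suppose $\Gamma<-\varepsilon$, where $0<\varepsilon<C$. Every chain has $h\le Cr-m\varepsilon$. If $h\ge0$, this forces $r>0$. Since $r\le m$, it also gives $h/r\le C-\varepsilon$. Hence $C^*\le C-\varepsilon$.

If $\Omega$ is compact and $\Gamma\ge0$, an optimal chain has $h\ge Cr\ge0$. Hence $C^*\ge C$. ∎

## 4. Two lemmas

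The first lemma produces a continuous feedback. Its last step is a standard argument from receding-horizon control [11].

**Lemma 7.** If $\Omega$ is compact and $\Gamma<0$, there are continuous matrix functions $P(\omega)\succeq I$ and $K(\omega)$ such that, with $A,B,K$ evaluated at $\omega$,
$$E\big[(A+\xi BK)^\top P(T\omega)(A+\xi BK)\big]\preceq P(\omega)-\tfrac12I.\tag{11}$$

*Proof.* Let $y_0^\top S_n(\omega)y_0$ be the minimum of $E\big[\sum_{k\le n}|y_k|^2+\sum_{k<n}|v_k|^2\big]$ for system (6). Then $S_0=I$ and
$$y^\top S_{n+1}(\omega)y=\min_v\big\{|y|^2+|v|^2+E(Ay+\xi Bv)^\top S_n(T\omega)(Ay+\xi Bv)\big\}.\tag{12}$$
The Hessian in $v$ is at least $2I$. By induction, $S_n$ and the gain $K_n$ of the minimizer $v=K_n(\omega)y$ are continuous in $\omega$.

Choose $\ell$ with $a_\ell<\frac12$. For each $\omega$, some list of $\ell$ gains gives $E|y_\ell|^2\le a_\ell|y_0|^2$ for all $y_0$. The same list gives $E|y_\ell|^2\le\frac12|y_0|^2$ on a neighbourhood of $\omega$. By compactness, finitely many lists suffice. Concatenating them gives bounded gains and uniform geometric decay. Hence $S_n(\omega)\preceq MI$ for some $M$ independent of $n$ and $\omega$.

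Along the optimal trajectory for horizon $n$, some deterministic time $k\le n$ satisfies $E|y_k|^2\le M|y_0|^2/(n+1)$. Follow that trajectory until time $k$, and then use the optimal control for the remaining $n+1-k$ steps. This shows
$$S_{n+1}\preceq S_n+\frac{M^2}{n+1}I .$$
Take $n+1\ge2M^2$, $P=S_n$ and $K=K_n$. Then (12) gives (11). ∎

The second lemma linearizes the plant without any regularity assumption on the controller.

**Lemma 8.** Fix $n$, a vector $y_0$ and matrices $A_0,\dots,A_{n-1}$. Let $g_k^j$ be Borel maps with $|g_k^j(y)|\le L|y|$, such that $g_k^j(y)\to A_ky$ uniformly on bounded sets as $j\to\infty$. Suppose admissible controls $v^j$ give
$$y_{k+1}^j=g_k^j(y_k^j)+\xi_kBv_k^j,\qquad y_0^j=y_0,\qquad E|y_k^j|^2\le b_k<\infty\quad(k\le n).$$
Then some admissible control for $y_{k+1}=A_ky_k+\xi_kBv_k$ gives $E|y_n|^2\le b_n$.

*Proof.* Put $s_k^j=g_k^j(y_k^j)-A_ky_k^j$. This sequence is bounded in $L^2$. For every $R>0$,
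$$E|s_k^j|\le\sup_{|y|\le R}|g_k^j(y)-A_ky|+(L+\|A_k\|)\,b_k/R .$$
So $s_k^j\to0$ in $L^1$, and therefore weakly in $L^2$.

The recursion shows that $\xi_kBv_k^j$ is bounded in $L^2$. By independence, $E|\xi_kBv_k^j|^2=(\mu^2+\sigma^2)E|Bv_k^j|^2$. Since $B$ is injective, $v_k^j$ is bounded in $L^2(\mathcal G_k)$.

Pass to a subsequence along which all $y_k^j$ and $v_k^j$ converge weakly, to $y_k$ and $v_k\in L^2(\mathcal G_k)$. Multiplication by $\xi_k$ is a bounded linear map from $L^2(\mathcal G_k)$ to $L^2$. Hence the limits satisfy the linear recursion. Weak lower semicontinuity of the norm gives $E|y_n|^2\le b_n$. ∎

## 5. Proof of Theorem 1

**(a)** Fix $z\in Z$, a unit vector $y_0$, and numbers $t_j\in(0,\delta]$ tending to $0$. For $e_0=t_jy_0$, take the control supplied by local trackability. Put
$$y_k^j=t_j^{-1}e_k\mathbf 1_{\{\tau\ge k\}},\qquad v_k^j=t_j^{-1}u_k\mathbf 1_{\{\tau>k\}},$$
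$$g_k^j(y)=t_j^{-1}\big(f(z_k+t_jy)-f(z_k)\big)\mathbf 1_{\{t_j|y|\le\delta\}} .$$
The recursion of Lemma 8 holds. On $\{\tau>k\}$ it is a rescaling of (1), and on $\{\tau\le k\}$ both sides vanish. The lemma applies with $A_k=Df(z_k)$ and $b_k=M\beta^k$.

It follows that $\|G_n(z)\|\le M\beta^n$ for all $z\in Z$. Hence $\Gamma<0$, and Corollary 6 gives $C>C^*(Z)$.

For the exponents, use the identities
$$\prod_{k<n}J(Df(z_k),W_{k+1})=J(Df^n(z),W_n),\qquad \max_{\dim W=m}J(X,W)=\|\wedge^mX\|.\tag{13}$$
If $\wedge^mDf^n(z)\ne0$, choose a maximizing $W_n$ and put $W_k=Df(z_k)^\top W_{k+1}$. These subspaces all have dimension $m$, so (9) gives
$$\log\|\wedge^mDf^n(z)\|\le nC\min(m,d)+\frac m2\log a_n .$$
This is trivial if $\wedge^mDf^n(z)=0$. Integrate against $\nu$, divide by $n$ and let $n\to\infty$. We get $\lambda_1+\dots+\lambda_m<C\min(m,d)$ for every $m$, that is, $C>\Lambda(\nu)$.

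**(b)** By Corollary 6, $\Gamma<0$. Take $P$ and $K$ from Lemma 7 and put $V(z,e)=e^\top P(z)e$. Since $P$ is bounded, (11) says that the linearized closed loop contracts $V$ in expectation by a uniform factor less than $1$.

Also $f(z+e)-f(z)=Df(z)e+o(|e|)$, uniformly in $z\in Z$. By Minkowski's inequality there are $\theta<1$ and $\delta>0$ such that
$$E\,V\big(f(z),\,f(z+e)-f(z)+\xi BK(z)e\big)\le\theta V(z,e)\qquad(z\in Z,\ |e|\le\delta).\tag{14}$$
The event $\{\tau\ge n+1\}$ belongs to $\mathcal G_n$, and $|e_n|\le\delta$ on it. Therefore
$$E\big[V(z_{n+1},e_{n+1})\mathbf 1_{\{\tau\ge n+1\}}\big]\le\theta\,E\big[V(z_n,e_n)\mathbf 1_{\{\tau\ge n\}}\big].$$
This proves local trackability.

If $Z$ is totally disconnected, it has finite partitions into compact sets $Z_i$ of arbitrarily small diameter. So $K$ can be replaced by a function equal to a constant $K_i$ on each $Z_i$, while (11) still holds with $\frac14$ in place of $\frac12$. Then (14) holds for suitable $\theta$ and $\delta$.

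Choose smooth functions $\chi_i$ with disjoint compact supports and $\chi_i=1$ near $Z_i$. Put $\mathsf k(x)=\sum_i\chi_i(x)K_ix$. After shrinking $\delta$, we have $\mathsf k(z+e)-\mathsf k(z)=K_ie$ for $z\in Z_i$ and $|e|\le\delta$. This is the required law.

**(c)** Every positive number is the capacity of some channel. By (a) and (b), every $C>C^*(Z)$ exceeds every $\Lambda(\nu)$. So $C^*(Z)\ge\sup_\nu\Lambda(\nu)$.

Conversely, given a chain, the law $\nu$ of its base point is invariant. By (13),
$$nh\le\int\log\|\wedge^mDf^n\|\,d\nu .$$
Hence $h\le\min(m,d)\Lambda(\nu)$. If $r=\min(m,d)$, this gives $h/r\le\Lambda(\nu)$, which proves the equality statement. Example 2 shows that the inequality can be strict. ∎

## 6. Proof of Theorem 2

Here $\Omega$ is a single point. Put $\gamma=e^{2\Gamma}$. We first prove that the optimal mean-square decay factor is
$$\gamma=\max_{W\ne0,\ A^\top W\subset W}\Big(\bar\rho^{\,\dim B^\top W}\,|\det(A^\top|_W)|^2\Big)^{1/\dim W}.\tag{15}$$
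The expression on the right takes only finitely many values, so the maximum exists.

An invariant subspace with nonzero determinant is a constant chain. Theorem 4 therefore gives "$\ge$" in (15), which settles the case $\gamma=0$.

For $\gamma>0$ we construct a sub-eigenvector of $\mathcal F$, in the spirit of nonlinear Perron–Frobenius theory [12]. Put $\Sigma_n=\sum_{k<n}\gamma^{-k}G_k$. Since $\|G_k\|=a_k\ge\gamma^k$, we have $\operatorname{tr}\Sigma_n\ge n$. By superadditivity and homogeneity,
$$\mathcal F(\Sigma_n)\succeq\sum_{k<n}\gamma^{-k}G_{k+1}\succeq\gamma(\Sigma_n-I).$$
Divide by $\operatorname{tr}\Sigma_n$ and pass to a convergent subsequence. By Lemma 5(ii), the limit $P\succeq0$ has trace $1$ and satisfies $\gamma P\preceq\mathcal F(P)$.

Let $W$ be the range of $P$, and let $m=\dim W$. Lemma 5(iii) gives $W\subset A^\top W$, hence $W=A^\top W$. Then (8) gives
$$\gamma^m\le\bar\rho^{\,\dim B^\top W}|\det(A^\top|_W)|^2 .$$
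This proves (15). In particular, statement 5 is equivalent to $\Gamma<0$.

Lemma 7 shows that $\Gamma<0$ implies statement 3. Statement 3 implies statement 1, because $w_n$ and any common additive noise cancel in the difference of two solutions. Statement 1 implies statement 2 by (2). Statement 2 implies $\Gamma<0$ by the proof of Theorem 1(a).

The Riccati equation is the Bellman equation for the stage cost $x^\top Q_0x+(\mu^2+\sigma^2)u^\top R_0u$. Under statement 3, its value iteration started at $0$ is increasing and bounded, so it converges to a solution. Conversely, a solution satisfies $P\succeq Q_0\succ0$ and $\mathcal F(P)\preceq P-Q_0\preceq\theta P$ for some $\theta<1$. Iterating gives $\Gamma<0$. This proves all the equivalences.

The formula for $C^*(A,B)$ restates (4). Finally, if $A$ has distinct eigenvalues, $A^\top$ has finitely many invariant subspaces. For almost every $B$, each of them satisfies $\dim B^\top W=\min(\dim W,d)$. This gives "$\le$" in (5), and Theorem 1(c) gives "$\ge$". ∎

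## 7. Proof of Theorem 3

**Necessity.** Theorem 1(a) gives $C>C^*(Z)$.

Next fix $z\in Z$ and a unit vector $y_0$, and take $e_0=t_jy_0$ with $t_j\to\infty$. The maps
$$g_k^j(y)=t_j^{-1}\big(f(z_k+t_jy)-f(z_k)\big)$$
converge to $A_\infty y$ uniformly on bounded sets. Apply Lemma 8 to $y_k^j=e_k/t_j$. It shows that the pair $(A_\infty,B)$ has $\Gamma<0$, so $C>C^*(A_\infty,B)$.

Since $E|e_n|^2\to0$, some realization has $|e_n|<\varepsilon$ for some $n$. Its inputs $v_k=\xi_ku_k$ verify (S).

**Sufficiency.** We combine a truncated local Lyapunov function with a small multiple of a Lyapunov function at infinity. A similar weighting is used in the proof of Harris' theorem in [13].

Take $V,K,\delta,\theta$ from (14). Apply Lemma 7 to $(A_\infty,B)$, obtaining $P_\infty\succeq I$ and $K_\infty$, and put $V_\infty(e)=e^\top P_\infty e$.

We control in blocks of time, and use the superscript $+$ for values at the end of a block. As $|e|\to\infty$, we have $f(z+e)-f(z)=A_\infty e+o(|e|)$ uniformly in $z\in Z$. So, after increasing $\theta<1$, there is $R>\delta$ such that one step of $u=K_\infty e$ gives $EV_\infty^+\le\theta V_\infty(e)$ whenever $|e|>R$.

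For a small $\kappa>0$ to be chosen, put
$$\Psi(z,e)=\min\{V(z,e),\delta^2\}+\kappa V_\infty(e).$$
This function lies between two positive multiples of $|e|^2$. The control in a block depends on the region in which the block starts.

*Inner region: $V(z,e)<\delta^2$.* Here $|e|<\delta$. Use one step of $u=K(z)e$. Since $V_\infty\le\|P_\infty\|V$, inequality (14) gives
$$E\Psi^+\le\theta(1+\kappa\|P_\infty\|)\,\Psi .$$

*Outer region: $|e|>R$.* Use one step of $u=K_\infty e$. Here $\Psi=\delta^2+\kappa V_\infty$ and $V_\infty\ge R^2$, so
$$E\Psi^+\le\delta^2+\kappa\theta V_\infty\le\frac{\delta^2+\kappa\theta R^2}{\delta^2+\kappa R^2}\,\Psi .$$

*Middle region: $V(z,e)\ge\delta^2$ and $|e|\le R$.* This set is compact. Fix a nonzero point $\xi_*$ in the support of $\xi$. For each $(z,e)$ in the region, (S) provides inputs $v_0,\dots,v_{n-1}$, with $n\ge1$, that lead to $V<\delta^2/2$. Use the open-loop controls $u_k=v_k/\xi_*$.

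By continuity, these controls still lead to $V^+<\delta^2/2$ from a neighbourhood of $(z,e)$, provided that all $n$ gains are close enough to $\xi_*$. This event has positive probability.

A finite subcover gives finitely many control sequences, which we assign to the points of the region by a Borel partition. We obtain constants $\ell,D<\infty$ and $q>0$, independent of $\kappa$, such that every middle block has length at most $\ell$ and satisfies
$$\Pr(V^+<\delta^2/2)\ge q,\qquad EV_\infty^+\le D .$$
The second bound holds because $f$ is Lipschitz and $\xi$ has a second moment. Since $\Psi\ge\delta^2$ in this region,
$$E\Psi^+\le(1-q/2)\delta^2+\kappa D\le\big(1-q/2+\kappa D/\delta^2\big)\Psi .$$

For small $\kappa$, all three factors are at most some $\theta_1<1$. Let $t_0=0<t_1<\cdots$ be the starting times of the blocks. They are bounded stopping times, so the gains from time $t_j$ onward are i.i.d. and independent of $\mathcal G_{t_j}$. Iterating gives
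$$E|e_{t_j}|^2\le M_1\theta_1^j|e_0|^2 .$$

We also have
$$E\Big[\sum_{t_j\le n<t_{j+1}}|e_n|^2\,\Big|\,\mathcal G_{t_j}\Big]\le M_2|e_{t_j}|^2 .$$
This is trivial for one-step blocks. For middle blocks, the left side is bounded and $|e_{t_j}|$ is bounded away from $0$.

Time $n$ lies in a block of index at least $\lfloor n/\ell\rfloor$. Therefore
$$E|e_n|^2\le\frac{M_1M_2}{1-\theta_1}\,\theta_1^{\lfloor n/\ell\rfloor}|e_0|^2 .\qquad∎$$

## 8. Examples

**Example 1: three states and two inputs.** If $A=\operatorname{diag}(\alpha_i)$ has distinct entries and $B$ has rows $b_i$, then (4) reads
$$\bar\rho^{\,\operatorname{rank}\{b_i:\,i\in I\}}\prod_{i\in I}\alpha_i^2<1\qquad\text{for every nonempty }I .$$
Take $A=\operatorname{diag}(4,3,2)$ and $d=2$. The necessary condition of [1,3] is $\bar\rho<1/24$, and the classical sufficient condition is $\bar\rho<1/576$. The exact conditions are:

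| Rows of $B$ | Exact condition |
|---|---|
| $(1,0),(0,1),(1,1)$ | $\bar\rho<1/24$ |
| $(1,0),(0,1),(0,1)$ | $\bar\rho<1/36$ |
| $(1,0),(0,1),(1,0)$ | $\bar\rho<1/64$ |
| $(1,0),(1,0),(0,1)$ | $\bar\rho<1/144$ |

This answers the point raised in [3]. The exponents and $d$ do not determine the threshold, and by (5) the bound $\Lambda$ is attained generically.

**Example 2: the mean rank matters even for one input.** Let $f(x_1,x_2)=(\phi(x_2),x_1)$ and $B=(1,0)^\top$. Assume $\phi(0)=0$, $\phi(1)=1$ and $\phi'(1)=a>\phi'(0)=b>1$. The plant is controllable in two steps.

The periodic orbit $Z=\{(1,0),(0,1)\}$ has the positive exponents $\frac12\log a$ and $\frac12\log b$. Hence $\sup_\nu\Lambda(\nu)=\frac12\log ab$.

With $z_0$ uniform on $Z$, the lines $W_n=\mathbb Rz_n$ form a chain with $h=\frac12\log a$ and $r=\frac12$. Therefore
$$C^*(Z)\ge\log a>\tfrac12\log ab .$$
The more unstable mode receives an input only at every other step.

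**Example 3: an exact global threshold.** Let
$$f(x_1,x_2)=(a\sin x_1+bx_2,\ x_1),\qquad B=(1,0)^\top,$$
with $0<b<1$ and $a>1-b$. The square $Z=[-R,R]^2$ is forward invariant for $R\ge a/(1-b)$. Put $\lambda=(a+\sqrt{a^2+4b})/2>1$. We claim that
$$Z\text{ is globally trackable}\iff\bar\rho\lambda^2<1 .$$

Condition (S) holds in two steps. The matrix $A_\infty$ has spectral radius $\sqrt b<1$, so $C^*(A_\infty,B)=0$. By Theorem 3, it suffices to show that $C^*(Z)=\log\lambda$. The fixed point $0$ gives "$\ge$".

Chains of dimension two have $h=\log b<0$. For chains of dimension one, use the norm $\|(s,t)\|=|s|+|t|/\lambda$. By stationarity, changing the norm does not change $h$. We have
$$Df(x)^\top(s,t)=(as\cos x_1+t,\ bs).$$
Since $a+b/\lambda=\lambda$, this map expands the norm by at most $\lambda$. If the image is orthogonal to $B$, it equals $(0,bs)$, and the norm does not increase. Hence
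$$h\le\Pr(W_0\not\perp B)\log\lambda=r\log\lambda,$$
which proves the claim.

**Example 4: the example of [1].** Up to translation, the plant simulated in [1] is
$$(x,y)\mapsto\big((1+\alpha\beta)x-\beta xy,\ (1-\beta)y+\beta x^2\big).$$
It has a saddle at $(0,0)$ with multipliers $1+\alpha\beta$ and $1-\beta$. Modify the map in any way away from this point so that its derivative is bounded. By Theorem 1(a), incremental stabilization over an erasure channel requires an arrival probability
$$p>1-(1+\alpha\beta)^{-2}.$$
For $(\alpha,\beta)=(1.25,0.75)$ and $(2.25,0.29)$, this gives $p>0.733$ and $p>0.633$. The values obtained in [1] are $0.63$ and $0.21$.

**Example 5: why the gain must depend on the reference.** Let $N=3$ and $B=(0,0,1)^\top$, and let $Z$ be the unit circle in the plane $x_3=0$. Near $Z$, define $f$ in cylindrical coordinates by
$$(\varrho,\vartheta,x_3)\mapsto(1,\vartheta+x_3,0),$$
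and extend it with bounded derivative. Every point of $Z$ is fixed.

In the cylindrical frame, $Df^\top$ has rank one on $Z$ and fixes $(0,1,1)$. So every chain has $h=0$ and $r=1$. Thus $C^*(Z)=0$, and $Z$ is locally trackable over every channel.

On the other hand, any continuous scalar function $\mathsf k$ takes equal values at two distinct, arbitrarily close points $z,z'$ of the circle. Under $u_n=\mathsf k(x_n)-\mathsf k(z)$, both points stay fixed forever. No law of the form used in [1] therefore works, even locally. In particular, the second statement of Theorem 1(b) does not extend to all compact $Z$.
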